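\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\epsilon}

\title{\small\bf HEAVY TRAFFIC LIMITS FOR SYMMETRIC QUEUES\\
WITH FINITE OR INFINITE VARIANCE SERVICE TIMES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the number of jobs in an $M/G/1$ queue operating under an arbitrary
symmetric discipline. Our main tool is a family of plateau processes, in which
a job counts with its original size for as long as it is present. For service
times of finite variance we prove a conjecture of Zwart: the heavy traffic
limit is the same reflected Brownian motion for every discipline. For regularly
varying service times of index $\alpha\in(1,2)$, we show that the scaled queue
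length is tight under every discipline. Under processor sharing it converges to
the unique solution of an equation driven by the jumps of a stable process. We
find the H\"older exponent of this limit, and deduce that for $\alpha<2$ some
symmetric disciplines have no heavy traffic limit.
\end{abstract}

\section{Introduction}

This paper proves heavy traffic limit theorems for the queue length process of
a symmetric $M/G/1$ queue. In such a queue the jobs occupy numbered positions,
and the probability that an arriving job takes a given position equals the
fraction of the server's effort that this position then receives. Processor
sharing (PS) and preemptive last-come-first-served (LCFS) are the best known
examples.

To see where the difficulty lies, compare these two. Under PS all jobs are
served together, so the population is constantly renewed. Under LCFS a job deep
in the stack receives nothing for a long time. A general symmetric discipline
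may behave in either way or in neither, and may change its character whenever a
job arrives. The workload is the same in all cases, but the division of this
work into jobs is not.

Symmetric queues matter because they are building blocks of product form
networks. Their stationary queue length is geometric, whatever the discipline
and the service time distribution \cite{Kelly}. Zwart \cite{Zwart} conjectured
that for service times of finite variance, independence of the discipline
extends in heavy traffic to the whole process, with a reflected Brownian motion
as the limit. He also raised the question of the limit when the variance is
infinite.

Earlier process limits treat the two examples by separate methods. For PS the
Brownian limit is due to Gromoll \cite{Gromoll}, with renewal arrivals and more
than four moments, and to Lambert, Simatos and Zwart \cite{LSZ}, with Poisson
arrivals and two moments. For LCFS the queue length is the height process of a
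random tree, and limits are available for both finite and infinite variance
\cite{LGLJ,Limic,DLG}. For a general discipline, Fralix and Zwart \cite{FZ}
proved the conjecture of \cite{KZB} that, from an empty start, the queue length
at a single time has a law that does not depend on the discipline.

Less is known about PS with infinite variance. A busy period is a time change
of a branching process. Lambert and Simatos \cite{LS} proved convergence of the
finite-dimensional distributions of this branching process, and functional
convergence under a special assumption on the service times; see also Xu
\cite{Xu}. This gives information about individual long busy periods. The limit
of the queue itself is described as unresolved in \cite{VZZ}, and to our
knowledge has remained so.

Our approach has a parallel in the work of Gromoll, Terwilliger and Zwart \cite{GTZ}
on a tandem queue with identical service times. They replace a workload whose
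downward motion is intractable by a piecewise constant upper bound, the plateau
process, which is frozen at arrival times. We freeze each job
separately. Our plateau process $M_h$ is the sum of the {\em original} sizes of
the jobs present, counting only those of scaled size at most $h$. A job removes
from $M_h$ exactly what it added. By Kelly's time reversal, the stationary
increments of $M_h$ are therefore differences of two compound Poisson
processes, neither of whose laws involves the discipline. At a fixed time,
$M_h$ is close to a multiple of the queue length. Using $M_h$ on time intervals
of length $h$ then controls the queue length on all scales. This joint use of
both directions of time is akin to the decomposition of Lyons and Zheng
\cite{LZ}.

We obtain tightness for every discipline, and Zwart's conjecture follows
quickly. For PS with infinite variance, the plateau process also shows that
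small jobs carry a negligible amount of work, uniformly in time. The limiting
queue length $Q^*$ is then tied to the limiting net input $X^*$ and workload
$W^*$ by
\[
W^*(t)=\sum_{g<s\le t}\Big[\Delta X^*(s)-\int_s^t\frac{du}{Q^*(u)}\Big]^+,
\]
where $g$ is the last zero of $W^*$ before $t$. As in the limit of \cite{GTZ},
each jump is reduced by the increment of a clock. Here the clock is the
cumulative service per job, familiar from \cite{GPW}, and it is the unknown. We
show that the equation determines it. We also show that with infinite variance,
tightness cannot be improved to convergence for all disciplines. We do not
classify the disciplines for which convergence does hold.

Section \ref{s.model} describes the model and states the limit theorems.
Section \ref{s.plateau} introduces the plateau processes, Section
\ref{s.continuity} uses them to prove tightness, and Section \ref{s.limit}
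identifies the limits. Section \ref{s.analysis} studies the limit processes and
constructs a discipline without a limit.

\subsection{Notation}
We write $[x]^+=x\vee0$ and $\Delta f(t)=f(t)-f(t-)$. Paths are right
continuous with left limits, and $\Rightarrow$ is weak convergence in the
Skorohod $J_1$-topology. A sequence of processes is $C$-tight if it is tight
and its limit points have continuous paths. The positive constants $c,C$ may
change from line to line. They never depend on the index $r$ of the model or on
the discipline.

We use Bernstein's inequality in the following form. If $Y$ is a sum of
independent variables with values in $[0,h]$, and
$\operatorname{Var}Y\le\sigma^2$, then
\begin{equation}\label{e.bernstein}
\PP(|Y-\EE Y|>y)\le2\exp\big(-y^2/(2\sigma^2+hy)\big).
\end{equation}
The same bound holds for $\sup_{s\le t}|Y(s)-\EE Y(s)|$ if $Y$ is a compound
Poisson process with jumps in $[0,h]$ and $\operatorname{Var}Y(t)\le\sigma^2$.

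\section{Symmetric queue model and main results}\label{s.model}

\subsection{Definition of the model}
Jobs arrive in a Poisson process of rate $\lambda$. Their sizes are independent
copies of a strictly positive variable $v$ with law $F$ and mean $m<\infty$.
Arrival times and sizes thus form a Poisson point process of intensity
$dt\,\nu(dv)$, where $\nu=\lambda F$. The load is $\rho=\lambda m$.

A {\em symmetric discipline} is an array $\gamma(n,i)\ge0$, $1\le i\le n$, with
$\sum_i\gamma(n,i)=1$ for each $n$. When $n$ jobs are present, the job in
position $i$ is served at rate $\gamma(n,i)$. A job that finds $n$ others is
inserted in position $i$ with probability $\gamma(n+1,i)$. A job leaves when
its attained service reaches its size. Insertions and departures preserve the
relative order of the other jobs. PS is the case $\gamma(n,i)=1/n$, and LCFS is
the case $\gamma(n,n)=1$.

Let $Q(t)$ be the number of jobs present, $W(t)$ the sum of their residual
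sizes, and $V(t)$ the total size of the jobs arriving in $(0,t]$. Unless stated
otherwise, the queue starts empty.

\subsection{Sequence of models, assumptions, and results}
Let $r\to\infty$ through a sequence. The $r$th model has size distribution $F$,
arrival rate $\lambda_r$, and an arbitrary symmetric discipline $\gamma^r$.

\medskip\noindent{\bf Asymptotic assumptions.} We assume that
$r(1-\lambda_rm)\to\beta\in\mathbb R$, and that
\[
U(x)=\EE[v^2;v\le x]
\]
is regularly varying at infinity with index $2-\alpha$, for some
$\alpha\in(1,2]$. The case $\alpha=2$ includes every $F$ with finite variance.
For $\alpha<2$ the assumption means that $\PP(v>x)$ is regularly varying with
index $-\alpha$. In both cases \cite[Section VIII.9]{Feller},
\begin{equation}\label{e.karamata}
\frac{x\,\EE[v;v>x]}{U(x)}\to\frac{2-\alpha}{\alpha-1}\qquad\text{as }x\to\infty.
\end{equation}

Choose $a_r\to\infty$ such that
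$rU(a_r)/(ma_r)\to\alpha(\alpha-1)/\Gamma(3-\alpha)$. Since $x/U(x)$ is
regularly varying with positive index, this is possible, and $a_r$ grows at
most polynomially in $r$. Define
\[
\check Q^r(t)=\frac{Q^r(ra_rt)}{r},\qquad
\check W^r(t)=\frac{W^r(ra_rt)}{a_r},\qquad
\check X^r(t)=\frac{V^r(ra_rt)-ra_rt}{a_r}.
\]
For $\theta\ge0$ we have $\EE e^{-\theta\check X^r(t)}=e^{t\psi_r(\theta)}$,
where
\begin{equation}\label{e.psi}
\psi_r(\theta)=r\theta-ra_r\lambda_r\EE[1-e^{-\theta v/a_r}]
\ \longrightarrow\ \psi(\theta)=\beta\theta+\theta^\alpha .
\end{equation}
This is the classical stable limit theorem. It gives
$(\check X^r,\check W^r)\Rightarrow(X^*,W^*)$, where $X^*$ is the L\'evy
process without negative jumps with exponent $\psi$, and
$W^*(t)=X^*(t)-\inf_{s\le t}X^*(s)$.

Our first result proves the conjecture of \cite{Zwart}.

\begin{thm}\label{t.brownian}
If $\alpha=2$, then $(\check W^r,\check Q^r)\Rightarrow(W^*,W^*)$ for every
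choice of the disciplines. In particular, if $m_e=\EE[v^2]/(2m)$ is finite,
then $r^{-1}Q^r(r^2\,\cdot)$ converges to a reflected Brownian motion with
drift $-\beta/m_e$ and variance $2/m_e$.
\end{thm}

\begin{thm}\label{t.tight}
For every $\alpha\in(1,2]$ and every choice of the disciplines, $\check Q^r$ is
$C$-tight. Each limit point is almost surely locally H\"older continuous of
every order $\eta<(\alpha-1)/2$.
\end{thm}

To state the result for PS we recall some facts about $W^*$. For $t>0$, the
variable $W^*(t)$ has the law of $\sup_{s\le t}X^*(s)$. This is almost surely
positive, because $X^*$ has unbounded variation \cite[Chapter VII]{Bertoin}. So
the zero set of $W^*$ is Lebesgue null. By the compensation formula, $X^*$ does
not jump at any time $t$ with $W^*(t-)=0$. It follows that the zero set is
closed. Its complement is a dense union of {\em excursion intervals} $(g,d)$,
with $d\le\infty$, and $W^*$ is bounded away from zero on their compact
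subsets.

\begin{defn}
A continuous function $q:[0,\infty)\to[0,\infty)$ {\em solves the sharing
equation} if, for each excursion interval $(g,d)$ and each $t\in(g,d)$, we have
$\int_g^tdu/q(u)<\infty$ and
\begin{equation}\label{e.sharing}
W^*(t)=\sum_{g<s\le t}\Big[\Delta X^*(s)-\int_s^t\frac{du}{q(u)}\Big]^+ .
\end{equation}
\end{defn}

\begin{thm}\label{t.ps}
Let $\alpha<2$. Almost surely the sharing equation has exactly one solution
$Q^*$. Under PS, and more generally whenever
\begin{equation}\label{e.nearPS}
\lim_{n\to\infty}\sup_r\sum_{i=1}^n\big|\gamma^r(n,i)-1/n\big|=0,
\end{equation}
we have $(\check X^r,\check W^r,\check Q^r)\Rightarrow(X^*,W^*,Q^*)$.
\end{thm}

\section{The plateau processes in terms of arrivals and departures}
\label{s.plateau}

\subsection{The departure process}
The state of the queue is the list $((v_1,b_1),\dots,(v_n,b_n))$ of sizes and
attained services, in order of position. Let $\pi$ be the measure that gives
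mass one to the empty list and equals
$\prod_{i=1}^n\nu(dv_i)1_{\{0<b_i<v_i\}}db_i$ on lists of length $n$. These
lists have total mass $\rho^n$. The {\em reversal} of a path on $[0,T]$ is
obtained by replacing $t$ by $T-t$ and each $b_i$ by $v_i-b_i$.

The next lemma is Kelly's time reversal \cite[Section 3.3]{Kelly}. We include a
proof because we need it for an arbitrary $F$, with the sizes recorded in the
state.

\begin{lem}\label{l.reversal}
The path measure on $[0,T]$ of the queue started from $\pi$ is invariant under
reversal.
\end{lem}

\begin{proof}
Call a path simple if its arrivals and departures occur at distinct times in
$(0,T)$. Its type consists of the initial number of jobs and the ordered list
of arrivals and departures, with their positions. The weight of an arrival or
departure in position $i$ is $\gamma(n,i)$, where $n$ includes the job
concerned. Only positive weights occur. The reversal of a simple path obeys the
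rules of the queue, with arrivals and departures exchanged and their weights
unchanged.

Fix the type and the sizes of all jobs. The path is then determined by the
vector $z$ of initial attained services and arrival times. With respect to
$dz\prod_{\rm jobs}\nu(dv)$, the path measure has density $e^{-\lambda T}$
times the product of the arrival weights. The path is equally determined by the
vector $z'$ of final attained services and departure times. Invariance on
simple paths follows if the affine map $z\mapsto z'$ satisfies
\[
\Big|\det\frac{\partial z'}{\partial z}\Big|
=\frac{\text{product of the arrival weights}}
{\text{product of the departure weights}} .
\]
Locally in $z$, we may cut $[0,T]$ at fixed times into intervals containing one
event each. Suppose $[t_0,t_1]$ contains an arrival of weight $w$ at time $s$.
The attained services of the old jobs are translated by a vector that depends
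only on $s$, and that of the new job becomes $w(t_1-s)$. This map is
triangular, with determinant $\pm w$. A departure gives the inverse of a map of
this form. Multiplying the determinants proves the formula.

It remains to show that almost every path is simple. By what we have proved,
the measure induced on the state at time $t$ by the paths that are simple on
$[0,t]$ is at most $\pi$. The first failure of simplicity is preceded by an
interval without events that starts at a rational time $t$. The failure
requires either an arrival at a time prescribed by the past, or a nontrivial
affine relation among the attained services at time $t$. Both have measure
zero.
\end{proof}

When $\rho<1$, it follows that $(1-\rho)\pi$ is a stationary law. It also
follows that in stationarity the departure times, marked by the original sizes,
form a Poisson point process of intensity $dt\,\nu(dv)$.

\subsection{A stationary comparison model}
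If $\beta\le0$ the queue need not be stable, so we thin the large jobs. Fix
$\theta\ge0$ with $\psi'(\theta)>0$, taking $\theta=0$ if $\beta>0$. Put
\[
\nu_r(dv)=\lambda_re^{-\theta v/a_r}F(dv),\qquad
\rho_r^\circ=\int v\,\nu_r(dv).
\]
Then $r(1-\rho^\circ_r)=\psi_r'(\theta)\to\psi'(\theta)$. For $\theta>0$ this
follows from \eqref{e.psi} and convexity. Let $\PP^\circ$ refer to the
stationary queue with input $\nu_r$ and discipline $\gamma^r$, scaled as
before. Throughout, $r$ is assumed large.

Under $\PP^\circ$ we have $\PP^\circ(Q^r(t)\ge n)=(\rho_r^\circ)^n$. Hence
$\check Q^r(t)$ converges in law to an exponential variable, and
\begin{equation}\label{e.geometric}
\PP^\circ(\check Q^r(t)>L)\le e^{-cL}.
\end{equation}
Given the queue length, the sizes present are independent copies of a variable
$\tilde v$ with law $v\,\nu_r(dv)/\rho_r^\circ$. The residual sizes are
independent uniform fractions of them. By \eqref{e.karamata} and the choice of
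$a_r$, for each $L>0$,
\begin{equation}\label{e.sizebias}
\begin{split}
\limsup_r\ r\,\PP^\circ(\tilde v>La_r)&\le C(2-\alpha)L^{1-\alpha},\\
\limsup_r\ r\,\EE^\circ[\tilde v/a_r;\ \tilde v\le La_r]&\le CL^{2-\alpha}.
\end{split}
\end{equation}

Let $\tau^r$ be the first zero of $\check W^r$. Given the initial state, its
mean is $\check W^r(0)/\psi_r'(\theta)$. By Markov's inequality, the
conditional probability that $\tau^r>L$ is at most
$C\sum_i\big(1\wedge v_i/(La_r)\big)$. So for each $L>0$ and all large $r$,
\begin{equation}\label{e.emptying}
\PP^\circ\big(\tau^r>L\,\big|\,\check Q^r(0)\big)\le CL^{1-\alpha}\check Q^r(0),
\end{equation}
where $C$ does not depend on $L$.

Call a family of events $B^r(I)$, indexed by compact intervals $I$ of scaled
time, {\em local} if it increases with $I$, and if $B^r(I)$ is determined by
the path on $I$ through a rule that is invariant under time shifts.

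\begin{lem}\label{l.transfer}
For all $T,\eps>0$ there are $T',\eps'>0$ such that, for every local family,
\[
\limsup_r\PP^\circ(B^r[0,T'])\le\eps'
\quad\text{implies}\quad
\limsup_r\PP(B^r[0,T])\le\eps .
\]
\end{lem}

\begin{proof}
Let $\PP'$ refer to the queue with input $\nu_r$, started empty. By the strong
Markov property at $\tau^r$,
\[
\PP'(B^r[0,T])\le\PP^\circ(B^r[0,T+L])+\PP^\circ(\tau^r>L).
\]
On $[0,T]$, the density of $\PP'$ with respect to $\PP$ is
$\Lambda_r=\exp(-\theta\check X^r(T)-T\psi_r(\theta))$. Hence
\[
\PP(B^r[0,T])\le\PP(\Lambda_r<\zeta)+\zeta^{-1}\PP'(B^r[0,T]).
\]
Under $\PP$, the variable $\Lambda_r$ converges in law to a strictly positive
limit. Choose $\zeta$ small, then $L$ large using \eqref{e.geometric} and
\eqref{e.emptying}, and then $\eps'$ small. Take $T'=T+L$.
\end{proof}

\subsection{The plateau processes}
\begin{defn}
For $0<h\le1$, the {\em plateau process} with cutoff $h$ is
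\[
M^r_h(t)=a_r^{-1}\sum_i v_i1_{\{v_i\le ha_r\}},
\]
where the sum is over the jobs present at time $ra_rt$.
\end{defn}

This process is constant between arrivals and departures, and it bounds the
scaled workload of the jobs of size at most $ha_r$. Put
$\mu^r_h=r\,\EE^\circ[\tilde v/a_r;\tilde v\le ha_r]$.

\begin{lem}\label{l.plateau}
The following hold under $\PP^\circ$.
\begin{enumerate}
\item[(i)] Given $\check Q^r(t)=q$, the variable $M_h^r(t)$ is a sum of
independent terms in $[0,h]$. Its mean is $\mu_h^rq$ and its variance is at
most $h\mu_h^rq$.
\item[(ii)] $M^r_h(t+\cdot)-M^r_h(t)=A-D$, where $A$ and $D$ are compound
Poisson processes with the same law. Their jumps lie in $[0,h]$ and their
variance per unit time is at most $\mu_h^r$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from the form of the stationary law. For (ii), let $A$ and $D$
add up the scaled sizes not exceeding $h$ of the arriving and departing jobs.
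They have the same law by Lemma \ref{l.reversal}. Their variance per unit time
is $ra_r\int_{(0,ha_r]}(v/a_r)^2\nu_r(dv)=\rho_r^\circ\mu^r_h$.
\end{proof}

The joint law of $A$ and $D$ depends on the discipline, but we will not need
it.

\section{Continuity properties of the queue length}\label{s.continuity}

Fix $\eta,\kappa>0$ with $2\eta+3\kappa<\alpha-1$. By Potter's bound
\cite[Theorem 1.5.6]{BGT}, there is $x_0>0$ such that
$U(hx)\ge\frac12h^{2-\alpha+\kappa}U(x)$ whenever $h\le1$ and $hx\ge x_0$.
Therefore
\begin{equation}\label{e.potter}
\mu^r_h\ge ch^{2-\alpha+\kappa},\qquad x_0/a_r\le h\le1 .
\end{equation}

\begin{lem}\label{l.onescale}
Let $t\ge0$ and $x_0/a_r\le h\le1$. Outside an event of $\PP^\circ$-probability
at most $C\exp(-ch^{-\kappa})$,
\begin{gather*}
\check Q^r(t)\le h^{-\kappa},\qquad
|M_h^r(t)-\mu_h^r\check Q^r(t)|\le\mu^r_hh^\eta,\\
\sup_{0\le s\le h}|M^r_h(t+s)-M^r_h(t)|\le2\mu^r_hh^\eta .
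\end{gather*}
\end{lem}

\begin{proof}
The first bound follows from \eqref{e.geometric}. For the others, apply
\eqref{e.bernstein} with $\sigma^2=h^{1-\kappa}\mu_h^r$ and $y=\mu_h^rh^\eta$.
We apply it to $M^r_h(t)$, given a value $\check Q^r(t)\le h^{-\kappa}$, and to
each of $A$ and $D$ on $[0,h]$. The means of $A$ and $D$ cancel. In each case,
by \eqref{e.potter},
\[
\frac{y^2}{2\sigma^2+hy}\ge\tfrac13\mu_h^rh^{2\eta+\kappa-1}
\ge ch^{2\eta+2\kappa-(\alpha-1)}\ge ch^{-\kappa}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.tight}]
Applying Lemma \ref{l.onescale} at $t$ and at $t+h$ gives
\begin{equation}\label{e.increment}
\PP^\circ\big(|\check Q^r(t+h)-\check Q^r(t)|>4h^\eta\big)
\le C\exp(-ch^{-\kappa}),\qquad x_0/a_r\le h\le1.
\end{equation}
Let $j_r$ be the largest $j$ with $2^{-j}\ge x_0/a_r$. An interval of scaled
length $2^{-j_r}$ has unscaled length at most $2x_0r$. On it, the increment of
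$Q^r$ is a difference of two Poisson processes with the same bounded rate. By
\eqref{e.bernstein}, $\check Q^r$ moves by more than $2r^{-1/3}$ from its value
at the left endpoint with probability at most $4\exp(-cr^{1/3})$. Only
polynomially many such intervals are needed to cover $[0,T]$.

Fix integers $T,k\ge1$. Apply \eqref{e.increment} to every dyadic interval in
$[0,T]$ of length $2^{-j}$, for $k\le j\le j_r$. The total probability of all
exceptional events is at most
\begin{equation}\label{e.exceptional}
CT\sum_{j\ge k}2^j\exp(-c2^{j\kappa})+o(1),\qquad r\to\infty.
\end{equation}
Given $s,t\in[0,T]$ with $|t-s|\le2^{-k}$, round both down to multiples of
$2^{-j_r}$. The interval between the rounded points is a union of these dyadic
intervals, with at most two of each length. So outside the exceptional events,
\begin{equation}\label{e.modulus}
|\check Q^r(t)-\check Q^r(s)|\le C\big(|t-s|^\eta+a_r^{-\eta}+r^{-1/3}\big)
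\quad\text{whenever }|t-s|\le2^{-k}.
\end{equation}
The sum in \eqref{e.exceptional} tends to zero as $k\to\infty$. With
\eqref{e.geometric}, this proves $C$-tightness under $\PP^\circ$.

The events that \eqref{e.modulus} fails for some $s,t\in I$ form a local
family. By Lemma \ref{l.transfer}, for all $T$ and $\eps$ there is $k$ such
that \eqref{e.modulus} holds on $[0,T]$ with $\PP$-probability at least
$1-\eps$ for large $r$. Since $\check Q^r(0)=0$, this gives $C$-tightness under
$\PP$. It also shows that limit points are locally H\"older of order $\eta$.
\end{proof}

\begin{lem}\label{l.small}
If $\alpha<2$, then for all $T,\eps>0$,
\[
\lim_{h\downarrow0}\limsup_r\PP\Big(\sup_{t\le T}M^r_h(t)>\eps\Big)=0 .
\]
\end{lem}

\begin{proof}
Take $\kappa<2-\alpha$ and apply Lemma \ref{l.onescale} at the multiples of
$h$. Outside an event of $\PP^\circ$-probability at most
$C(T/h+1)\exp(-ch^{-\kappa})$, the supremum is at most
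$\mu^r_h(h^{-\kappa}+3)$. By \eqref{e.sizebias},
$\limsup_r\mu_h^r\le Ch^{2-\alpha}$. This proves the assertion under
$\PP^\circ$ for every $T$, and Lemma \ref{l.transfer} completes the proof.
\end{proof}

\section{Scaling limits of the queue length}\label{s.limit}

\subsection{The Brownian case}
\begin{proof}[Proof of Theorem \ref{t.brownian}]
Fix $h\in(0,1]$. Since $U$ is slowly varying, $\limsup_r\mu_h^r\le2$ and
$\liminf_r\mu^r_h\ge2e^{-\theta h'}$ for every $h'\in(0,h]$. Thus
$\mu_h^r\to2$.

Work under $\PP^\circ$ at a fixed time $t$. By \eqref{e.geometric} and
\eqref{e.sizebias} with $\alpha=2$, the probability that a job larger than
$ha_r$ is present tends to zero. Given $\check Q^r(t)=q$, the scaled residual
work of the other jobs has mean $\mu_h^rq/2$ and variance at most $h\mu_h^rq$.
Hence
\[
\limsup_r\EE^\circ\big[|\check W^r(t)-\check Q^r(t)|\wedge1\big]\le C\sqrt h,
\]
and so the left side is zero. By stationarity and Lemma \ref{l.transfer},
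\[
\int_0^T\big(|\check W^r(t)-\check Q^r(t)|\wedge1\big)\,dt\to0
\]
in $\PP$-probability, for every $T$. The pair $(\check W^r,\check Q^r)$ is
$C$-tight by Theorem \ref{t.tight}. So the two coordinates of any limit point
are equal, which proves the first assertion. For the second, take $a_r=m_er$.
\end{proof}

\subsection{Processor sharing with infinite variance}
From now on in this section, $\alpha<2$ and \eqref{e.nearPS} holds. We begin
with uniqueness, which is a pathwise statement.

\begin{lem}\label{l.unique}
Almost surely the sharing equation has at most one solution.
\end{lem}

\begin{proof}
Let $q_1,q_2$ be solutions and let $(g,d)$ be an excursion interval. The
function $f(t)=\int_g^t(1/q_1-1/q_2)\,du$ is continuous on $[g,d)$ and vanishes
at $g$. Suppose it takes a positive value, and let $t$ be the first time it
takes that value. Then
\[
\int_s^t\frac{du}{q_1(u)}-\int_s^t\frac{du}{q_2(u)}=f(t)-f(s)>0,\qquad g<s<t.
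\]
So each term of \eqref{e.sharing} with $s<t$ is no larger for $q_1$ than for
$q_2$, and is strictly smaller if the term for $q_2$ is positive. But for both
solutions these terms add up to $W^*(t)-\Delta X^*(t)=W^*(t-)$, which is
positive and finite. This is a contradiction.

By symmetry $f=0$. Thus $q_1=q_2$ almost everywhere on each excursion interval,
and hence everywhere by continuity.
\end{proof}

Under PS, a job present throughout the scaled interval $[s,t]$ receives
$a_rS^r(s,t)$ units of service, where
\[
S^r(s,t)=\int_s^t\frac{1_{\{\check Q^r(u)>0\}}}{\check Q^r(u)}\,du .
\]
We introduce two error terms. Let $Y^r(T,h)$ be the smallest $y\ge0$ such that
\begin{equation}\label{e.approx}
\Big|\check W^r(t)-\sum_{\substack{s<u\le t\\ \Delta\check X^r(u)>h}}
\big[\Delta\check X^r(u)-S^r(u,t)\big]^+\Big|\le\check W^r(s)+y
\end{equation}
for all $0\le s\le t\le T$. For $\ell\le T$, let
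\[
Z^r(T,\ell,h)=\int_0^{T-\ell}
\frac{1_{\{\check Q^r(u)\le h,\ \check W^r>0\text{ on }[u,u+\ell]\}}}
{\check Q^r(u)}\,du .
\]

\begin{lem}\label{l.errors}
For all $T\ge\ell>0$ and $\eps>0$,
\[
\lim_{h\downarrow0}\limsup_r\PP\big(Y^r(T,h)+Z^r(T,\ell,h)>\eps\big)=0 .
\]
\end{lem}

\begin{proof}
Split the jobs present at scaled time $t$ into three groups. Those that arrived
by time $s$ contribute at most $\check W^r(s)$ to $\check W^r(t)$. Later jobs
of size at most $ha_r$ contribute at most $M^r_h(t)$. The contribution of the
remaining jobs differs from the sum in \eqref{e.approx} by at most
\[
R^r=\frac1{a_r}\int_0^{ra_rT}\sum_{i=1}^{Q^r(u)}
\Big|\gamma^r(Q^r(u),i)-\frac1{Q^r(u)}\Big|\,1_{\{v_i(u)>ha_r\}}\,du ,
\]
where $v_i(u)$ is the size in position $i$ at time $u$. To see this, let each
job continue to accrue service at the PS rate after it leaves. Its residual
size is then the positive part of its size minus its accrued service, at all
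times after its arrival. Thus
\[
Y^r(T,h)\le\sup_{t\le T}M_h^r(t)+R^r .
\]

Write $\delta_r(n)=\sum_i|\gamma^r(n,i)-1/n|\le2$, with $\delta_r(0)=0$. Then
\[
\EE^\circ R^r=T\,r\,\PP^\circ(\tilde v>ha_r)\,\EE^\circ\delta_r(Q^r(0)).
\]
For fixed $h$ this tends to zero by \eqref{e.sizebias} and \eqref{e.nearPS},
because $Q^r(0)\to\infty$ in $\PP^\circ$-probability. Lemmas \ref{l.transfer}
and \ref{l.small} now give the assertion for $Y^r$.

For $Z^r$, the factor $\check Q^r(0)$ in \eqref{e.emptying} cancels the
denominator. By stationarity,
\[
\limsup_r\EE^\circ Z^r(T,\ell,h)
\le CT\ell^{1-\alpha}\limsup_r\PP^\circ(\check Q^r(0)\le h)
\le CT\ell^{1-\alpha}h .
\]
Apply Lemma \ref{l.transfer} once more.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.ps}]
Let $T$ range over the positive integers, and $h,\ell$ over their reciprocals.
Regard the error terms as elements of $[0,\infty]$. They are functions of
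$(\check X^r,\check Q^r)$. By Theorem \ref{t.tight}, any subsequence has a
further subsequence along which this pair and all the error terms converge
jointly in law. By Skorohod's representation, we may assume that almost surely
\begin{gather*}
\check X^r\to X^*,\qquad\check W^r\to W^*,\qquad\check Q^r\to q,\\
Y^r(T,h)\to Y(T,h),\qquad Z^r(T,\ell,h)\to Z(T,\ell,h).
\end{gather*}
Here $q$ is continuous and the convergence to $q$ is locally uniform. By Lemma
\ref{l.errors}, almost surely $\liminf_{h\to0}Y(T,h)=0$. Since $Z$ is monotone
in $h$, also $\lim_{h\to0}Z(T,\ell,h)=0$. Moreover $X^*$ has no jump whose size
is one of the numbers $h$. We show that $q$ solves the sharing equation.

Let $(g,d)$ be an excursion interval and let $g<s\le t<d$. Choose $\ell$ and
$T$ with $t+\ell<d\wedge T$. Then $\check W^r>0$ on $[s,t+\ell]$ for large $r$,
and so
\[
0\le S^r(s,t)-\int_s^t\frac{du}{\check Q^r(u)\vee h}\le Z^r(T,\ell,h).
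\]
Let $r\to\infty$ and then $h\to0$. This gives
$S^r(s,t)\to S(s,t):=\int_s^tdu/q(u)$. It also gives
$S(s,t)\le T/h+Z(T,\ell,h)$. This bound is finite for small $h$ and does not
depend on $s$, so $S(g,t)<\infty$. By monotonicity and the continuity of $S$,
the convergence $S^r\to S$ is uniform for $s,t$ in compact subsets of $(g,d)$.

Now let $s<t$ be continuity points of $X^*$ in $(g,d)$. The finitely many jumps
of $\check X^r$ in $(s,t]$ that exceed $h$ converge, in time and size, to those
of $X^*$. So \eqref{e.approx} yields
\[
\Big|W^*(t)-\sum_{\substack{s<u\le t\\ \Delta X^*(u)>h}}
\big[\Delta X^*(u)-S(u,t)\big]^+\Big|\le W^*(s)+Y(T,h).
\]
By right continuity this holds for every $t\in(s,d\wedge T)$. Let $h\to0$ along
a sequence with $Y(T,h)\to0$. Then let $s\downarrow g$, so that
$W^*(s)\to W^*(g)=0$. Monotone convergence gives \eqref{e.sharing}.

Thus a solution exists almost surely, and by Lemma \ref{l.unique} it is unique.
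Any two limit points $(X^*,q_1)$ and $(X^*,q_2)$ can be coupled so as to have
the same first coordinate, and then $q_1=q_2$. Hence the whole sequence
converges.
\end{proof}

\section{Analysis of the limit processes}\label{s.analysis}

We now compare the limits produced by different disciplines. For $p>0$, let
$\phi(p)$ and $\phi_r(p)$ be the positive roots of $\psi=p$ and $\psi_r=p$.
Part (i) below is the scaling limit of the formula in \cite{KZB,FZ}. We recall
its derivation because it is needed for (iii).

\begin{thm}\label{t.analysis}
\begin{enumerate}
\item[(i)] Every limit point $q$ of $\check Q^r$ satisfies
\[
\int_0^\infty pe^{-pt}\,\PP(q(t)>x)\,dt=e^{-xp/\phi(p)},\qquad p,x>0.
\]
\item[(ii)] Let $\alpha<2$. Almost surely there is no interval on which $Q^*$
is H\"older continuous of an order greater than $(\alpha-1)/2$.
\item[(iii)] Let $\alpha<2$ and $\beta>0$. There is a symmetric discipline, not
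depending on $r$, for which $\check Q^r$ does not converge in law.
\end{enumerate}
\end{thm}

So all limit points have the same one-dimensional distributions, and the
exponent in Theorem \ref{t.tight} is sharp. Within our assumptions, and for
$\beta>0$, there is a limit common to all disciplines if and only if
$\alpha=2$.

\subsection{Proof of Theorem \ref{t.analysis}(i)}
Let $\PP_n$ refer to the $r$th model started from $\pi$ conditioned on $n$
jobs, and put $\rho_r=\lambda_rm$. The initial residual sizes are then
independent, with density $\PP(v>y)/m$. Lemma \ref{l.reversal}, which does not
require $\rho_r<1$, gives
\[
\PP(Q^r(t)=n)=\rho_r^n\,\PP_n(Q^r(t)=0).
\]
Let $\mathrm e_p$ be an independent exponential time of rate $p$. From scaled
workload $w$, the queue empties before scaled time $\mathrm e_p$ with
probability $e^{-w\phi_r(p)}$ \cite[Theorem VII.1]{Bertoin}. By the memoryless
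property, $r\check Q^r(\mathrm e_p)$ is therefore geometric, with ratio
\[
\lambda_r\int_0^\infty e^{-y\phi_r(p)/a_r}\,\PP(v>y)\,dy
=1-\frac{p}{r\phi_r(p)} .
\]
The equality follows from \eqref{e.psi}. Since $\phi_r(p)\to\phi(p)$, we obtain
\begin{equation}\label{e.marginal}
\PP(\check Q^r(\mathrm e_p)>x)\to e^{-xp/\phi(p)},
\end{equation}
which proves (i).\hfill$\square$

\subsection{Proof of Theorem \ref{t.analysis}(ii)}
The function $1/Q^*$ is locally integrable on the excursion intervals. So for
almost every $t$, almost surely $W^*(t)>0$ and $Q^*(t)>0$. Fix such a $t$ and
fix $\eta>(\alpha-1)/2$. Condition on the path of $(X^*,Q^*)$ up to time $t$.
The later increments of $X^*$ are independent of this path, since the same is
true before the limit. Put $b=1/Q^*(t)$ and $b_\pm=(1\pm h^\eta)b$, and let
\[
E_h=\big\{W^*>0\text{ and }b_-\le1/Q^*\le b_+\text{ on }[t,t+h]\big\}.
\]
If $Q^*$ is H\"older of an order greater than $\eta$ near $t$, then $E_h$
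occurs for all small $h$. Since countably many $t$ and $\eta$ suffice, it is
enough to show that the conditional probability of $E_h$ tends to zero.

Write $S(s,u)=\int_s^u dy/Q^*(y)$, and let $g$ be the last zero of $W^*$ before
$t$. For $x,z>0$ define
\begin{align*}
G(x)&=\sum_{g<s\le t}\big([\Delta X^*(s)-S(s,t)]^+\wedge x\big),\\
N_h(z)&=\sum_{t<s\le t+h}\big[\Delta X^*(s)-z(t+h-s)\big]^+
-\big(X^*(t+h)-X^*(t)\big).
\end{align*}
The function $G$ is nonnegative, increasing and concave, and is fixed by the
conditioning. The function $N_h$ is decreasing. On $E_h$, subtracting
\eqref{e.sharing} at $t$ from \eqref{e.sharing} at $t+h$ gives
\[
N_h(b_+)\le G(S(t,t+h))\le N_h(b_-).
\]
By concavity, the middle term lies between $(1-h^\eta)G(bh)$ and
$(1+h^\eta)G(bh)$. Hence
\begin{equation}\label{e.sandwich}
\frac{N_h(b_+)}{1+h^\eta}\le G(bh)\le\frac{N_h(b_-)}{1-h^\eta}
\qquad\text{on }E_h .
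\end{equation}

The L\'evy measure of $X^*$ is a multiple of $x^{-1-\alpha}dx$. The variable
$\EE N_h(z)-N_h(z)$ is the compensated sum of $\Delta X^*(s)\wedge z(t+h-s)$
over $s\in(t,t+h]$. So, for constants $c_1,c_2>0$,
\[
\EE N_h(z)=c_1z^{1-\alpha}h^{2-\alpha}+\beta h,\qquad
\operatorname{Var}N_h(z)=c_2z^{2-\alpha}h^{3-\alpha}.
\]
In particular $\EE|N_h(b_\pm)|=O(h^{2-\alpha})$, and the nonnegative variable
$N_h(b_-)-N_h(b_+)$ has mean $O(h^{2-\alpha+\eta})$. By \eqref{e.sandwich},
\[
\EE\big[|N_h(b)-G(bh)|;E_h\big]=O(h^{2-\alpha+\eta})=o(h^{(3-\alpha)/2}).
\]

On the other hand, the terms of the compensated sum for $N_h(b)$ are at most
$bh=o(h^{(3-\alpha)/2})$. So $N_h(b)$, centered and divided by
$h^{(3-\alpha)/2}$, has a nondegenerate normal limit. The probability that it
lies within $o(h^{(3-\alpha)/2})$ of the constant $G(bh)$ therefore tends to
zero. Hence so does the probability of $E_h$.\hfill$\square$

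\subsection{Proof of Theorem \ref{t.analysis}(iii)}
Fix $\eta$ with $(\alpha-1)/2<\eta<1-1/\alpha$. Let $H_k$ be the compact set of
functions $f$ on $[0,1]$ with $f(0)=0$ and $|f(t)-f(s)|\le k|t-s|^\eta$. Call a
discipline {\em eventually LCFS} if $\gamma(n,n)=1$ for all $n$ greater than
some $n_0$. Define {\em eventually PS} in the same way.

\begin{lem}\label{l.lcfs}
There is $k$ such that, for every eventually LCFS discipline, every limit point
of $\check Q^r$ restricted to $[0,1]$ lies in $H_k$ with probability at least
$1/2$.
\end{lem}

\begin{proof}
Work under $\PP^\circ$, where now $\theta=0$. Fix an unscaled time $t$. Let
$K(u)$ be the length at time $t+u$ of an LCFS queue that starts empty at $t$
and receives the same arrivals. We claim that
\begin{equation}\label{e.stack}
Q^r(t+u)-Q^r(t)\le n_0+K(u).
\end{equation}
Put $n=Q^r(t)\vee n_0$ and suppose that $Q^r(t+u)>n$. Since the last jump of
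$Q^r$ from $n$ to $n+1$, the jobs in positions above $n$ have formed an LCFS
queue. Under LCFS, the presence of a job depends only on its size and on later
arrivals. So all these jobs are counted by $K(u)$, which proves
\eqref{e.stack}.

The same property of LCFS shows that $K(u)$ is stochastically increasing in
$u$. With $p=1/h$ we have $\PP(\mathrm e_p\ge h)=e^{-1}$, and
$\phi(p)\le p^{1/\alpha}$ because $\beta>0$. Thus \eqref{e.marginal} gives
\[
\limsup_r\PP^\circ\big(K(ra_rh)>xr\big)\le e\cdot\exp(-xh^{-(1-1/\alpha)}).
\]
By Lemma \ref{l.reversal}, the left side of \eqref{e.stack} has a symmetric
law. So every limit point $q^\circ$ of $\check Q^r$ under $\PP^\circ$ satisfies
\[
\PP\big(|q^\circ(s+h)-q^\circ(s)|>x\big)\le2e\cdot\exp(-xh^{-(1-1/\alpha)}).
\]
By Kolmogorov's criterion, the $\eta$-H\"older constant of $q^\circ$ on any
fixed interval is bounded in probability, uniformly over these disciplines.

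The original process has the law of $\check Q^r(\tau^r+\cdot)$ under
$\PP^\circ$. Its limit points thus have the form $q^\circ(\tau+\cdot)$, where
$\PP(\tau>L)\le CL^{1-\alpha}$ by \eqref{e.emptying}. Choose $L$ so that this
is at most $1/4$. Then choose $k$ so that the H\"older constant on $[0,L+1]$
exceeds $k$ with probability at most $1/4$.
\end{proof}

Let $\chi(f)=[1-\operatorname{dist}(f,H_k)/\eps]^+$, with the uniform distance
on $[0,1]$. By part (ii) we can fix $\eps>0$ such that $\EE\chi(Q^*)<1/8$. For
an eventually PS discipline, Theorem \ref{t.ps} gives
$\EE\chi(\check Q^r)<1/8$ for large $r$. For an eventually LCFS discipline,
Lemma \ref{l.lcfs} gives $\EE\chi(\check Q^r)>3/8$ for large $r$.

We build $\gamma$ in stages, starting with $n_1=1$. Suppose that
$\gamma(n,\cdot)$ is defined for $n\le n_j$. Extend it to a discipline
$\gamma_j$ by using PS for $n>n_j$ if $j$ is even, and LCFS if $j$ is odd.
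Choose an index $r_j\ge j$ at which the corresponding inequality above holds
for $\gamma_j$. Then choose $n_{j+1}>n_j$ so large that, in model $r_j$, the
probability of more than $n_{j+1}$ arrivals by scaled time $1$ is less than
$1/16$. Set $\gamma(n,\cdot)=\gamma_j(n,\cdot)$ for $n\le n_{j+1}$.

In model $r_j$, the queues under $\gamma$ and $\gamma_j$ can be coupled to
agree up to scaled time $1$ with probability greater than $15/16$. So under
$\gamma$, the expectation $\EE\chi(\check Q^{r_j})$ is less than $3/16$ for
even $j$ and greater than $5/16$ for odd $j$. All limit points have continuous
paths, and $\chi$ is bounded and continuous at such paths. Hence $\check Q^r$
does not converge in law.\hfill$\square$

\end{document}
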